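# Extensive Heralded Entanglement of Dissipative Qubits Using Classical Light and One Inefficient Detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical drive and photon counting can herald a Bell state of two qubits in a waveguide even though their steady state is maximally mixed. That effect involves one pair, lasts one radiative lifetime, and requires every reflected photon to be detected. We show that a single detector of any efficiency $\eta>0$ can instead herald an extensive amount of entanglement. Two nodes of $n$ qubits each are driven by one coherent tone, and only the transmitted intensity is recorded. The steady state again tends to the identity at strong driving. At a typical time, however, the record identifies about $n/4$ Bell pairs. Each lives $P$ times longer than a radiative lifetime, where $P$ is the Purcell factor, and has infidelity $O(1/\eta^2P)$ independently of $n$. The dependence on $P$ is optimal even for one pair. The bounds are proved for exact photon counting at finite drive, with a drive amplitude polynomial in $n$.

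---

Measuring the light scattered by an open system can reveal entanglement that is absent from its density matrix. Zhang and Baranger gave a sharp example in waveguide QED [1]. Two strongly driven qubits a quarter wavelength apart have a maximally mixed steady state, yet a reflected photon heralds a Bell state. This state is present a quarter of the time and survives for one waveguide decay time $1/\Gamma$. Missed photons spoil the herald, and the authors concluded that applications would need some form of stabilization.

Later work on monitored qubits in a waveguide has sustained Bell states at long times [2] and analyzed the transient entanglement produced by homodyne detection [3], in both cases for one pair. Extensive entanglement is known in pure-state trajectories [4], which presuppose complete monitoring. Reservoir engineering can produce many Bell pairs [5–8], but it does so by making the averaged state itself entangled. Can an imperfect detector uncover an extensive amount of entanglement in a classically driven system whose averaged state has none?

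We show that it can. Our starting point is the bright and dark periods of two atoms [9]. Metz, Trupke, and Beige used these to herald one singlet in a cavity with an inefficient detector [10], and we borrow that mechanism. With many pairs, darkness is no longer a useful signal: the whole system is dark with probability $4^{-n}$, and the total brightness does not label the dark pairs. We instead give each pair its own Rabi frequency and look for its Mollow sidebands [11] in the noise of the transmitted beam. Our main result is that the errors of this readout do not grow with $n$, although all qubits decay into the same channel.

*Featureless steady state.–* Node A holds qubits $a_1,\dots,a_n$ and node B holds $b_1,\dots,b_n$. All separations are multiples of half a wavelength. The waveguide-mediated exchange then vanishes, and the propagation phases $\pm1$ can be absorbed into the lowering operators. Both members of pair $i=(a_i,b_i)$ decay into the waveguide at the rate

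$$\Gamma_i=2g_i^2=\Gamma\Big(1+\frac{i-1}{n}\Big)^2 .$$

Every qubit also decays into unguided modes at a rate $\gamma$, and $P=\Gamma/\gamma\ge1$. A resonant coherent state with photon flux $\beta^2$ enters from the left.

Let $\mathbf S_i$ be the total spin of pair $i$, and define

$$J=\sum_i g_iS_i^-=X-iY,\qquad X=\sum_ig_iS_i^x,\qquad Y=\sum_ig_iS_i^y .$$

In the Markov and rotating wave approximations [1,12],

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+2\mathcal D[J]\rho+\gamma\sum_q\mathcal D[\sigma_q^-]\rho ,\tag{1}$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $q$ runs over all qubits. The drive is $H=\sum_i\Omega_iS_i^x$, with Rabi frequencies

$$\Omega_i=2\beta g_i=\Omega\Big(1+\frac{i-1}{n}\Big).$$

Below, $C$, $C_0$ and $c$ denote positive numerical constants that are independent of all parameters. The value of $C$ may change from line to line.

Strong driving erases all structure from the averaged state. Every steady state satisfies

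$$F\big(\rho_\infty,\mathbb 1/4^n\big)\ge1-\zeta,\qquad \zeta=C\,n^2P\,\Gamma/\Omega ,\tag{2}$$

where $F$ is the squared Uhlmann fidelity [Supplemental Material (SM), Sec. (i)]. The identity has a neighborhood of fully separable states [13], so $\rho_\infty$ has no entanglement at all once $\Omega$ is large enough.

*Dark and bright pairs.–* Let $\Pi_i$ project pair $i$ onto the singlet $(|eg\rangle-|ge\rangle)/\sqrt2$. It commutes with $H$ and $J$, so neither the drive nor the guided emission of any qubit affects it. Only unguided decay moves the pair between the singlet and the triplet. The singlet decays at exactly the rate $\gamma$ and is refilled from $|ee\rangle$ at the same rate [SM (ii)].

In the lossless model of Ref. [1], half-wavelength spacing leaves the dark state unpopulated. Here the loss populates it. By Eq. (2), $\langle\Pi_i\rangle$ is within $\sqrt\zeta$ of $1/4$. What remains is to find out which pairs are singlets at a given moment.

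*One photocurrent for all pairs.–* A detector of efficiency $\eta$ counts the transmitted photons, and the reflected light is discarded. The jump operator is $\sqrt\eta\,(\beta-iJ)$. Its interference term makes the photocurrent sensitive to $Y$, to which a triplet pair contributes an oscillation at $\Omega_i$. A singlet contributes nothing. The background is the shot noise of the drive, which does not grow with $n$ in these normalized units.

To test pair $i$, divide the recent record $dN(t)$ into blocks of length $1/\Gamma_i$ and compute for each block

$$z=\frac{\sqrt{\Gamma_i}}{\beta\sqrt\eta}\int_{\rm block}e^{i\Omega_it}\,\big[dN(t)-\eta\beta^2dt\big],\qquad w=e^{-|z|^2}.\tag{3}$$

Gaussian shot noise alone gives $\mathbb E[w]=1/2$, and a sideband lowers this value. Set $\mu=\eta/96$ and assume from now on that

$$P\ge C_0/\eta,\qquad \Omega\ge C_0\,\Gamma\,n^2\ln(2n)\,\eta^{-3/2}.\tag{4}$$

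Then, for any state of the $2n$ qubits at the start of a block [SM (iii)],

$$\begin{aligned}\mathbb E[w]&\ge\tfrac12-\mu&&\text{if pair $i$ starts in the singlet,}\\ \mathbb E[w]&\le\tfrac12-3\mu&&\text{if pair $i$ starts in the triplet subspace.}\end{aligned}\tag{5}$$

The other pairs may be bright, dark, or entangled with pair $i$.

We accumulate this evidence with a cumulative-sum test [14]. Give each block the score $\xi=\frac12-2\mu-w$, and group the blocks into frames of $\lceil\mu^{-2}\rceil$ blocks. Let $\Xi_k$ be $4\mu$ times the total score of the $k$ most recent frames. For a threshold $h\ge1$, pair $i$ is *announced* when

$$\Xi_k\le h\quad\text{for all }k=1,\dots,M,\qquad M=\Big\lceil\frac{h+\ln P}{2}\Big\rceil .\tag{6}$$

The tests for all $n$ pairs use the same stretch of record, whose length is

$$T\le\frac{C(h+\ln P)}{\eta^2\Gamma}.$$

*Heralded Bell pairs.–* We can now state the main result, proved in SM (iv). Here "singlet" and "triplet" denote the outcome that a measurement of $\Pi_i$ would give at the time of the decision. Under conditions (4), for every $n$, every pair, every initial state, and every time $t\ge T$,

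$$\Pr[\text{announced and triplet}]\le\frac{Ch}{\eta^2P},\tag{7}$$

$$\Pr[\text{not announced and singlet}]\le e^{-h}+\frac{C(h+\ln P)}{\eta^2P}.\tag{8}$$

Let $q_i$ be the steady-state probability that pair $i$ is announced, and let $f_i$ be its singlet infidelity given an announcement. Equations (2) and (8) give

$$q_i\ge\frac14-\sqrt\zeta-e^{-h}-\frac{C(h+\ln P)}{\eta^2P},\tag{9}$$

and $q_if_i$ is the left side of Eq. (7). For any fixed $h\ge3$ we therefore have $q_i\ge1/8$ and

$$f_i\le\frac{Ch}{\eta^2P}\tag{10}$$

as soon as $\zeta$ and $(h+\ln P)/\eta^2P$ are below a numerical constant. The choice $h=\ln P$ brings $q_i$ to $1/4$ as $P$ grows and $\zeta\to0$, at the price of a logarithm in $f_i$. The fraction $1/4$ cannot be exceeded, because a maximally mixed pair has weight $1/4$ on any fixed pure state.

Each heralded singlet lives for $1/\gamma=P/\Gamma$, compared with $1/\Gamma$ in Ref. [1]. Continued driving and monitoring of the other pairs do not disturb it. The steady-state probabilities also describe long-time averages from any initial state, since the time average of $\rho(t)$ converges to a steady state.

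*Entanglement along trajectories.–* The conditional states are mixed, so we follow Ref. [1] and use the entanglement of formation $S_F$, here between the two nodes. Its average over records obeys [SM (v)]

$$\bar S_F\ge\sum_iq_i\,[1-\chi(f_i)],\tag{11}$$

where $\chi(f)=-f\log_2(f/3)-(1-f)\log_2(1-f)$. The same bound holds for the distillable entanglement. With $h=\ln P$,

$$\bar S_F\ge\frac n4\,[1-o(1)]\qquad\text{as}\quad\frac{\eta^2P}{\ln P}\to\infty,\quad\zeta\to0,\tag{12}$$

uniformly in $n$. Thus for every $\eta>0$, one fixed Purcell factor supports entanglement proportional to $n$ for all $n$. Only the drive and the detection bandwidth have to grow.

This entanglement does not come from rare records. By Eq. (2), the number of singlets is binomial with mean $n/4$, up to a statistical distance $\sqrt\zeta$. By Eqs. (7) and (8), only a small fraction of the pairs is misidentified on average.

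*The limit set by unguided loss.–* No better use of the guided light improves the power of $P$ in Eq. (10). Consider one pair in the steady state at any drive strength. Allow an arbitrary measurement of both guided outputs, each attenuated to efficiency $\eta$. Every singlet herald that fires with probability at least $1/8$ has

$$f\ge c\,\min\{1,\;1/\eta P\}\tag{13}$$

[SM (vi)]. The reason is that an unguided decay goes unnoticed for a time of order $1/\eta\Gamma$. At fixed efficiency, our scheme therefore achieves the optimal single-pair scaling for all pairs simultaneously.

*Holding all the pairs.–* So far the record has only been read. It can also provide the stabilization called for in Ref. [1], by extending feedback preparation of one singlet [15] to $n$ pairs. Take $h=\ln P$. After each interval $T$, apply a random fast Pauli pulse to $a_i$ in every unannounced pair.

From any initial state, after a time $O(\ln^2P/\eta^2\Gamma)$, every one of the $n$ pairs is a singlet with infidelity $O(\ln P/\eta^2P)$, and it remains so [SM (vii)]. Neither estimate depends on $n$. With feedback, the averaged state is of course entangled too.

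*Conclusion and outlook.–* One coherent tone and one inefficient detector herald about $n/4$ long-lived Bell pairs in a system whose steady state is arbitrarily close to the identity. This extends the effect of Ref. [1] from one intermittent pair under perfect detection to extensive entanglement at typical times under arbitrary detection loss.

Our constants are not optimized. The bounds establish scaling and are not numerical forecasts for present devices. We have assumed matched couplings within each pair, exact half-wavelength spacing, and a travel time that is negligible on the scale $1/\Omega$. The tolerance to departures from these assumptions remains to be quantified. It is also open whether a single broadband detector can close the factor $1/\eta$ between Eqs. (10) and (13) uniformly in $n$.

---

# Supplemental Material

We derive (i) the steady-state bound, (ii) the singlet–triplet hopping process, (iii) the statistics of one block, (iv) the error probabilities, (v) the entanglement bound, (vi) the lower bound on the infidelity, and (vii) the feedback result.

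Throughout, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Substituting $J=X-iY$ gives the Heisenberg form of the collective decay,

$$2\mathcal D[J]^\dagger O=-[X,[X,O]]-[Y,[Y,O]]+i\{X,[Y,O]\}-i\{Y,[X,O]\}.\tag{S1}$$

If $O$ acts on at most two pairs, the commutators involve only those pairs. Since $\|X\|,\|Y\|\le Cn\sqrt\Gamma$, such an operator obeys

$$\|\mathcal L^\dagger O-i[H,O]\|\le Cn\Gamma\|O\|.\tag{S2}$$

## (i) Derivation of Eq. (2), the steady state

Diagonalize a steady state as $\rho=\sum_rp_r|r\rangle\langle r|$. Let $L_k$ run over $\sqrt2J$ and the operators $\sqrt\gamma\,\sigma_q^-$, and put $W_{rs}=\sum_k|\langle r|L_k|s\rangle|^2$. The diagonal of $\mathcal L\rho=0$ reads

$$\sum_sW_{rs}p_s=\sum_sW_{sr}p_r .$$

In particular, $W_{rs}p_s=0$ whenever $p_r=0$. Multiplying by $\ln p_r$ and summing over the support of $\rho$ gives $\sum_{rs}W_{rs}p_s\ln(p_s/p_r)=0$, where terms with $W_{rs}p_s=0$ are omitted.

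The inequality $\ln t\le t-1$ with $t=\sqrt{y/x}$ implies $(\sqrt x-\sqrt y)^2\le x\ln(x/y)-x+y$. Hence

$$\sum_k\|[L_k,\sqrt\rho]\|_2^2=\sum_{rs}W_{rs}(\sqrt{p_s}-\sqrt{p_r})^2\le\sum_{rs}W_{rs}(p_r-p_s)=\sum_k\langle[L_k,L_k^\dagger]\rangle .\tag{S3}$$

The right side equals $-2\sum_i(\Gamma_i+\gamma)\langle S_i^z\rangle$. Because $i[H,S_i^y]=-\Omega_iS_i^z$, the condition $\langle\mathcal L^\dagger S_i^y\rangle=0$ and Eq. (S2) give $|\langle S_i^z\rangle|\le Cn\Gamma/\Omega$. The right side of Eq. (S3) is therefore at most $Cn^2\Gamma^2/\Omega$.

On the left side we keep only the unguided channels. Expand $\sqrt\rho=2^{-n}\sum_Qc_QQ$ in Pauli strings $Q$. Then $\sum_Qc_Q^2=1$ and $c_{\mathbb 1}^2=(\operatorname{Tr}\sqrt\rho)^2/4^n=F$. Since $\sqrt\rho$ is Hermitian,

$$\|[\sigma_q^-,\sqrt\rho]\|_2^2=\tfrac14\|[\sigma_q^x,\sqrt\rho]\|_2^2+\tfrac14\|[\sigma_q^y,\sqrt\rho]\|_2^2\ge\sum_{Q\text{ nontrivial on }q}c_Q^2 .$$

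Summing over $q$ shows that the left side of Eq. (S3) is at least $\gamma(1-F)$. This proves Eq. (2). The trace distance from $\mathbb 1/4^n$ is then at most $\sqrt{1-F}\le\sqrt\zeta$.

## (ii) Hopping between singlet and triplet

Fix a pair $i$ and let $K=\sigma_{a_i}^--\sigma_{b_i}^-$. Its unguided decay can be rewritten as $\frac\gamma2(\mathcal D[S_i^-]+\mathcal D[K])$, with

$$K^\dagger K=2\big(\Pi_i+|ee\rangle\langle ee|\big).\tag{S4}$$

The swap $\mathbb 1-2\Pi_i$ anticommutes with $K$. It commutes with $H$, with the detector's jump operator, and with all remaining Lindblad operators. The monitored evolution is therefore covariant under the swap. Consequently, measuring $\Pi_i$ at the start of an interval does not change the joint distribution of the photon record and the final value of $\Pi_i$.

We may thus introduce a fictitious observer who measures $\Pi_i$ initially and then sees both the photon record and the $K$ jumps. For this observer, the pair lies in a definite sector at all times. It changes sector exactly at the $K$ jumps, which we call *flips*.

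By Eq. (S4), the flip rate is exactly $\gamma$ in the singlet. In the triplet it is $\gamma$ times the population of $|ee\rangle$. The probability of a flip during a time $s$ is thus at most $\gamma s$, whatever the history. In a steady state the two fluxes balance, so $\langle\Pi_i\rangle$ equals the population of $|ee\rangle$ and is at most $1/2$.

## (iii) Derivation of Eq. (5), the statistics of one block

Take the block to be $[0,\tau]$ with $\tau=1/\Gamma_i$, and drop the index $i$ on spin operators. We compute the operator $\hat w$ defined by $\mathbb E[w]=\operatorname{Tr}(\rho\hat w)$ for all initial states $\rho$.

*Characteristic function.* For $u=|u|e^{i\vartheta}$,

$$w=\int\frac{d^2u}{\pi}\,e^{-|u|^2}\,e^{2i\operatorname{Re}(u^*z)},\qquad 2\operatorname{Re}(u^*z)=\int_0^\tau\theta(t)\,[dN-\eta\beta^2dt],$$

where

$$\theta=\frac{\phi}{\beta\sqrt\eta},\qquad\phi(t)=2|u|\tau^{-1/2}\cos(\Omega_it-\vartheta).$$

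The standard counting formula [16] gives $\mathbb E[e^{2i\operatorname{Re}(u^*z)}]=\operatorname{Tr}[\rho\,\mathcal U(\tau)\mathbb 1]$. Here $\mathcal U(0)$ is the identity map, $\dot{\mathcal U}=\mathcal U\mathcal G$, and

$$\mathcal GO=\mathcal L^\dagger O+\eta(e^{i\theta}-1)(\beta+iJ^\dagger)O(\beta-iJ)-i\eta\beta^2\theta\,O .$$

Expanding in $\theta$ yields the corresponding generator for homodyne detection,

$$\mathcal G_1O=\mathcal L^\dagger O-\tfrac12\phi^2O+i\sqrt\eta\,\phi\,\big(i[X,O]-\{Y,O\}\big).$$

Taylor's theorem and $\|J\|\le2n\sqrt\Gamma$ bound the difference:

$$\|\mathcal G-\mathcal G_1\|\le\frac{|\phi|^3}{6\beta\sqrt\eta}+\frac{\phi^2\|J\|}{\beta}+\frac{\sqrt\eta\,|\phi|\,\|J\|^2}{\beta}\le C(1+|u|)^3\big(n^2+\eta^{-1/2}\big)\frac{\Gamma^2}{\Omega}.\tag{S5}$$

Both generators have propagators that are contractions in operator norm, since each is a quantum instrument with outcomes weighted by phases. By Duhamel's formula, replacing $\mathcal G$ by $\mathcal G_1$ costs at most $\tau$ times the right side of Eq. (S5).

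*Rotating frame.* Pass to the interaction picture of $H$. This removes $i[H,\cdot]$ from $\mathcal G_1$, leaves $X$ unchanged, and replaces $S_j^y$ by $S_j^y\cos\Omega_jt-S_j^z\sin\Omega_jt$. Call the resulting generator $\tilde{\mathcal G}(t)$ and its contractive propagator $\mathcal V(t)$. We need $\mathcal V(\tau)\mathbb 1$.

Let $O$ act on pair $i$ only. The double commutators in Eq. (S1) then involve only that pair. The other two terms are linear in $Y(t)$ and have no static part. In the product $\phi(t)Y(t)$, only pair $i$ has a static part. Therefore

$$\tilde{\mathcal G}(t)O=\bar{\mathcal G}O+\sum_\nu e^{i\nu t}\mathcal R_\nu O+\mathcal E(t)O .\tag{S6}$$

The last term is the unguided decay of pair $i$, with $\|\mathcal E\|\le C\gamma$. Using $g_i^2\tau=1/2$, the static part is

$$\tau\bar{\mathcal G}=\mathcal A-|u|^2-i\sqrt{\eta/2}\,|u|\,\{S^\vartheta,\cdot\},\qquad S^\vartheta=S^y\cos\vartheta-S^z\sin\vartheta,$$

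$$\mathcal A=-\tfrac12[S^x,[S^x,\cdot]]-\tfrac14[S^y,[S^y,\cdot]]-\tfrac14[S^z,[S^z,\cdot]] .$$

The sum in Eq. (S6) contains a bounded number of terms for each $j=1,\dots,n$. Each such $\mathcal R_\nu O$ acts on pairs $i$ and $j$ only and has norm at most $C\Gamma(1+|u|)^2\|O\|$. Its frequency $|\nu|$ is one of $\Omega_i$, $\Omega_j$, $\Omega_i+\Omega_j$, or, for $j\ne i$, $|\Omega_i-\Omega_j|=|i-j|\Omega/n$. Hence

$$\sum_\nu|\nu|^{-1}\le Cn\ln(2n)/\Omega .\tag{S7}$$

*Averaging error.* The operator $\bar O(t)=e^{(\tau-t)\bar{\mathcal G}}\mathbb 1$ acts on pair $i$ only. Since $\mathcal A$ generates a unital completely positive semigroup and $\|S^\vartheta\|=1$,

$$\|\bar O(t)\|\le\max\big\{1,\;e^{\sqrt2|u|-|u|^2}\big\}\le e^{1/2}.$$

Differentiating $\mathcal V(t)\bar O(t)$ gives

$$\mathcal V(\tau)\mathbb 1-\bar O(0)=\int_0^\tau\mathcal V\,(\tilde{\mathcal G}-\bar{\mathcal G})\,\bar O\,dt .$$

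The term $\mathcal E$ contributes at most $C/P$. We integrate each oscillating term by parts:

$$\int_0^\tau e^{i\nu t}\mathcal V\mathcal R_\nu\bar O\,dt=\frac{\big[e^{i\nu t}\mathcal V\mathcal R_\nu\bar O\big]_0^\tau}{i\nu}-\frac1{i\nu}\int_0^\tau e^{i\nu t}\,\mathcal V\big(\tilde{\mathcal G}\mathcal R_\nu-\mathcal R_\nu\bar{\mathcal G}\big)\bar O\,dt .$$

On two-pair operators, Eq. (S2) and $\|Y\|\le Cn\sqrt\Gamma$ bound $\tilde{\mathcal G}$ by $Cn\Gamma(1+|u|)^2$. The last expression therefore has norm at most $C(1+|u|)^4n\Gamma/|\nu|$.

Now sum over $\nu$ using Eq. (S7), add the error from Eq. (S5), and average over $u$. The result is

$$\|\hat w-\bar w\|\le C\Big[\big(n^2\ln(2n)+\eta^{-1/2}\big)\frac\Gamma\Omega+\frac1P\Big],\tag{S8}$$

where

$$\bar w=\int\frac{d^2u}\pi\,e^{-2|u|^2}\exp\!\big(\mathcal A-i\sqrt{\eta/2}\,|u|\{S^\vartheta,\cdot\}\big)\mathbb 1 .$$

Under conditions (4) with $C_0$ large enough, the right side of Eq. (S8) is at most $\mu$.

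*The single-pair operator $\bar w$.* Expand the exponential in a Dyson series in $\{S^\vartheta,\cdot\}$, and use

$$\int\frac{d^2u}\pi e^{-2|u|^2}|u|^{2k}=\frac{k!}{2^{k+1}} .$$

The zeroth order is $\frac12\mathbb 1$. Odd orders vanish under $\vartheta\to\vartheta+\pi$. All remaining orders are supported on the triplet, because the spin operators annihilate the singlet.

Since $\mathcal AS^\vartheta=-\frac34S^\vartheta$, and $4(S^\vartheta)^2$ averages over $\vartheta$ to $2[(S^y)^2+(S^z)^2]$, the second order is

$$-\frac\eta4\int_{0<s<s'<1}ds\,ds'\;e^{-3(s'-s)/4}\;e^{s\mathcal A}\big[(S^y)^2+(S^z)^2\big].$$

For spin 1, $(S^y)^2+(S^z)^2=2-(S^x)^2\ge1$. The map $e^{s\mathcal A}$ is positive and fixes the triplet projector, so it preserves this inequality. The scalar integral is at least $\frac12-\frac34\cdot\frac16=\frac38$. On the triplet, the second order is thus at most $-3\eta/32$.

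The orders $2k\ge4$ have total norm at most

$$\sum_{k\ge2}\frac{(2\eta)^k}{(2k)!}\,\frac{k!}{2^{k+1}}\le\frac{\eta^2}{24}\cdot\frac{10}9=\frac{5\eta^2}{108},$$

because consecutive terms decrease by a factor of at least 10.

Since $\frac3{32}-\frac5{108}>\frac1{24}$, we find $\bar w=\frac12$ on the singlet and $\bar w\le\frac12-\eta/24=\frac12-4\mu$ on the triplet. Together with Eq. (S8), this proves Eq. (5).

## (iv) Derivation of Eqs. (7) and (8), the error probabilities

Condition on everything the observer of Sec. (ii) has seen up to the start of a block. Equation (5) applies to that conditional state. It gives $\mathbb E[\xi]\le-\mu$ for a singlet and $\mathbb E[\xi]\ge\mu$ for a triplet.

The score lies in an interval of length one. Hoeffding's lemma [17] states that such a variable satisfies $\mathbb E[e^{\lambda\xi}]\le e^{\lambda\mathbb E[\xi]+\lambda^2/8}$. Therefore

$$\mathbb E[e^{4\mu\xi}]\le e^{-2\mu^2}\ \ \text{(singlet)},\qquad\mathbb E[e^{-4\mu\xi}]\le e^{-2\mu^2}\ \ \text{(triplet)}.$$

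Iterate these bounds over the blocks of the last $k$ frames, inserting at the start of each block the indicator of the relevant sector. Markov's inequality then gives, conditionally on any history before those frames,

$$\begin{aligned}\Pr[\Xi_k>h\text{ and singlet throughout these frames}]&\le e^{-h-2k},\\ \Pr[\Xi_k\le h\text{ and triplet throughout these frames}]&\le\min\{1,e^{h-2k}\}.\end{aligned}\tag{S9}$$

Suppose a singlet is not announced. Either a flip occurred in the window, or the pair was a singlet throughout and some $\Xi_k$ exceeded $h$. The total probability is at most

$$\gamma T+\sum_{k\ge1}e^{-h-2k}\le\gamma T+e^{-h},$$

which is Eq. (8).

Suppose a triplet is announced. If no flip occurred in the window, Eq. (S9) bounds the probability by $e^{h-2M}\le1/P$.

Otherwise, the last flip occurred in the frame just before the most recent $k$ frames, for some $0\le k<M$. A frame lasts $T_0\le C/\eta^2\Gamma$, so a flip in that frame has probability at most $\gamma T_0$. The pair must then remain a triplet with $\Xi_k\le h$, where $\Xi_0=0$. The total probability is at most

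$$\frac1P+\gamma T_0\sum_{k\ge0}\min\{1,e^{h-2k}\}\le\frac1P+\gamma T_0\Big(\frac h2+3\Big)\le\frac{Ch}{\eta^2P},$$

which is Eq. (7).

## (v) Derivation of Eq. (11), the entanglement bound

Fix a record. Let $D$ be its set of announced pairs and $f_i'$ their conditional infidelities. Discard the other pairs. To each pair in $D$, independently apply $\sigma\otimes\sigma$ with $\sigma$ drawn uniformly from $\{\mathbb 1,\sigma^x,\sigma^y,\sigma^z\}$.

These operations are local to the nodes up to shared randomness, and they preserve each $f_i'$. They leave a state that is diagonal in the product Bell basis, so node B is maximally mixed.

The hashing inequality [18] states that the distillable entanglement is at least $S(B)-S(AB)$, where $S$ is the von Neumann entropy. Here $S(B)=|D|$. By subadditivity, $S(AB)\le\sum_{i\in D}\chi(f_i')$, since $\chi(f)$ is the largest entropy of a Bell-diagonal pair with infidelity $f$.

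The original conditional state therefore has at least $\sum_{i\in D}[1-\chi(f_i')]$ distillable ebits, and $S_F$ is no smaller [18]. Averaging over records and using the concavity of $\chi$ gives Eq. (11).

## (vi) Derivation of Eq. (13), the lower bound

Let $n=1$, and let the herald fire at time $t$ with probability $q\ge1/8$. We may assume $f\le1/2$. Then $q(1-f)\ge1/16$, and by Sec. (ii), $1/16\le\langle\Pi_1\rangle\le1/2$. Put

$$s=\min\Big\{\frac1{1000\,\eta\Gamma},\ \frac1{80\gamma}\Big\}.$$

Condition on the pair being a singlet at time $t-s$. Because this is a pure state, the earlier output light is in a product with the pair and with all later light. Compare two cases.

If there is no flip in $[t-s,t]$, the later light is the undisturbed coherent input. Let $r$ be the probability that the herald fires in this case. A singlet at time $t$ either arises in this way or requires a flip in the interval, so

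$$\tfrac1{16}\le q(1-f)\le\tfrac12r+\gamma s .$$

Hence $r\ge1/10$.

If there is exactly one flip, the pair is a triplet at time $t$. This case has conditional probability at least $\gamma se^{-\gamma s}$. After the coherent input is displaced away, the pair emits guided photons at a rate of at most $\|2J^\dagger J\|=2\Gamma$. The absence of a second flip has probability at least $e^{-\gamma s}$. The attenuated later light therefore contains on average at most

$$2\eta\Gamma s\,e^{\gamma s}\le\frac1{400}$$

photons. Its fidelity with the vacuum is at least $1-1/400$, so it is within trace distance $1/20$ of the light in the first case.

The herald thus fires in the second case with probability at least $1/20$. It follows that

$$f\ge qf\ge\frac1{16}\cdot\gamma se^{-\gamma s}\cdot\frac1{20},$$

which is Eq. (13).

## (vii) Analysis of the feedback protocol

Take $h=\ln P$. Then $\delta=C\ln P/\eta^2P$ bounds $\gamma T$ and the right sides of Eqs. (7) and (8). Those equations hold for every initial state, so they apply in every round, regardless of earlier pulses on any pair.

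A pulse drawn uniformly from $\sigma_{a_i}^x,\sigma_{a_i}^y,\sigma_{a_i}^z$ turns a triplet into the singlet with probability $1/3$, because

$$\frac13\sum_{\alpha=x,y,z}\sigma_{a_i}^\alpha\,\Pi_i\,\sigma_{a_i}^\alpha=\frac13(\mathbb 1-\Pi_i).$$

Let $x_r$ be the triplet probability of pair $i$ after round $r$. A triplet after the next round is an announced triplet, an unannounced singlet that received a pulse, or an unannounced triplet that the pulse failed to convert. Therefore

$$x_{r+1}\le\delta+\delta+\tfrac23(x_r+\gamma T)\le\tfrac23x_r+3\delta ,$$

and so $x_r\le(2/3)^r+9\delta$.

Between pulses, the triplet probability changes by at most $\gamma T\le\delta$. After $O(\ln P)$ rounds, which take a time $O(\ln^2P/\eta^2\Gamma)$, every pair therefore has infidelity $O(\delta)$ at all later times.
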